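\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Simple Interventions When Each Activity Has Its Own Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kor and Zhou show that when interdependent activities share one network, a simple intervention, the product of a vector of activity weights and a vector of agent weights, is optimal for large budgets. We allow each activity its own network and its own sign of spillover. We determine the share of optimal welfare that simple interventions guarantee, independently of the numbers of agents and activities, as an explicit function of four eigenvalues. The guarantee equals one in the Kor--Zhou model, and combining any bounded number of simple interventions cannot raise it. A second sharp guarantee holds at every budget. With homogeneous complementary activities and the Kor--Zhou stability condition on each network, both worst cases equal $(3-\sqrt5)/2$. With $k$ homogeneous substitutes, the large-budget worst case lies between $1/k$ and $1/(k-1)$.
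\end{abstract}

\section{Introduction}

A subsidy in a network changes the behaviour of the recipient's neighbours, and also the recipient's own participation in other activities. Kor and Zhou (2023, Theorem 1) show that a planner with a large budget can treat these two effects separately. One eigenvector divides the budget among activities, another divides it among agents, and their product is asymptotically optimal. The result assumes that all activities take place on the same network, and they leave the removal of this assumption open. It is a real restriction, since people need not borrow from, work with and take advice from the same partners.

In this paper each activity has an arbitrary undirected network, and spillovers may be positive in some activities and negative in others. The matrices describing the game then need not commute, and the optimal intervention need not be a product. We ask how much of the theorem survives.

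Theorem \ref{th-1} gives the guarantees. The planner compares two simple policies. One keeps the Kor--Zhou division among activities, and the other spends everything on the activity with the strongest network. For large budgets, the better of the two secures a share $S$ of optimal welfare, where $S$ solves a quadratic equation in four eigenvalues. A combination of the two secures an explicit share $S_*$ at every budget. With a common network $S=1$, and the theorem of Kor and Zhou is recovered.

Theorem \ref{th-2} shows that $S$ and $S_*$ are the exact worst cases when the number of activities is unrestricted, even for a planner who may add up any fixed number of simple interventions. Theorem \ref{th-3} gives a sharp guarantee that depends on the interdependence matrix alone. It yields the constant $(3-\sqrt5)/2\approx0.38$ for homogeneous complements, whereas no positive constant exists for homogeneous substitutes. Finally, Theorem \ref{th-4} finds the lowest and highest possible returns to the budget, given the interdependence matrix and the strength of each network.

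\subsection*{Related Literature}

The linear-quadratic game is that of Ballester et al.\ (2006). Chen et al.\ (2018) extend it to several activities and also consider distinct networks. Galeotti et al.\ (2020) introduce the planner's problem and simple interventions for one activity, with bounds for large finite budgets. Neuman and Tuschmann (2025) extend such bounds to dynamic graphon games. The closest paper is Kor and Zhou (2023), whose Section 5.1 allows the strength of spillovers to vary on a common network.

Zenou and Zhou (2026) study targeting on distinct layers that are linked by an aggregate effort constraint. Ebrahimi and Naghizadeh (2024) study uniqueness and stability of multilayer equilibria. Parasnis and Amin (2024) and Zhang et al.\ (2026) design prices for several activities on one network. We know of no earlier worst-case analysis of simple interventions on distinct networks.

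Three ideas come from outside economics. Our extremal examples use a version of the noisy hypercube, a standard graph with many large eigenvalues in which small sets expand (see Barak et al., 2011). Exhausting a budget along an extreme eigenvector is a device from trust-region methods (Mor\'e and Sorensen, 1983). The Gram matrix argument for Theorem \ref{th-4} resembles exactness arguments in robust control (Meinsma et al., 2000).

Section \ref{s-2} sets up the model and Section \ref{s-3} states the main results. Section \ref{s-4} gives guarantees that do not depend on the networks, Section \ref{s-5} studies the return to the budget, and Section \ref{s-6} concludes. Appendix \ref{s-A} contains two lemmas and Appendix \ref{s-B} the remaining proofs.

\section{Model}\label{s-2}

\underline{\bf Networks}
There are $n$ agents and $k\ge2$ activities. Activity $s$ has a symmetric nonnegative adjacency matrix $G^s=(g^s_{ij})$ with zero diagonal, and a spillover coefficient $\delta_s\in\R$. Write $N_s=\delta_sG^s$.

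\underline{\bf Payoffs}
Let $\Phi=(\beta_{st})$ be a symmetric $k\times k$ matrix with zero diagonal, and let $\tilde\Phi=I_k+\Phi$. Agent $i$ chooses $x_i\in\R^k$ and receives
\[
U_i=\sum_sa_i^sx_i^s-\frac12x_i^T\tilde\Phi x_i+\sum_s\delta_s\sum_jg^s_{ij}x_i^sx_j^s .
\]
Activities $s$ and $t$ are complements if $\beta_{st}<0$ and substitutes if $\beta_{st}>0$. We call $(\Phi,N_1,\dots,N_k)$ an \emph{economy}. Vectors in $\R^{kn}$ are stacked by activity, with blocks $x^s\in\R^n$.

\underline{\bf Targeted Intervention}
Let $W(a)$ be the sum of equilibrium payoffs. Given a status quo $\hat a$ and a budget $C>0$, the planner solves
\[
W^*(C)=\max\{W(\hat a+y):\|y\|^2\le C\}.
\]
An intervention $y$ is \emph{simple} if $y=f\otimes v$ for some $f\in\R^k$ and $v\in\R^n$. It has \emph{rank at most $r$} if it is a sum of $r$ simple interventions. Let $W_r(C)$ be the planner's value when restricted to rank at most $r$.

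\subsection{Assumptions and Notation}

Norms are Euclidean for vectors and spectral for matrices. The $e_s$ are coordinate vectors and $J_q$ is the $q\times q$ matrix of ones. Put
\[
A=\tilde\Phi\otimes I_n,\qquad D=\diag(N_1,\dots,N_k),\qquad M=A-D.
\]
Throughout we impose the usual stability condition.

\begin{assumption}\label{as-1}
$M$ is positive definite.
\end{assumption}

Let $\phi_1\le\phi_2$ be the two smallest eigenvalues of $\tilde\Phi$, counted with multiplicity, and fix a unit eigenvector $u$ for $\phi_1$. Define
\[
\rho_s=\lmax(N_s),\qquad \rho=\max_s\rho_s,\qquad \bar\rho=\lmax\Big(\sum_su_s^2N_s\Big).
\]
Thus $\rho$ measures the strongest network and $\bar\rho$ the average network. Choose $\ell$ with $\rho_\ell=\rho$, and let $v_\ell$ and $\bar v$ be unit eigenvectors for $\rho_\ell$ and $\bar\rho$. We have
\begin{equation}\label{eq-range}
0\le\bar\rho\le\rho<1,\qquad \bar\rho<\phi_1\le1 .
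\end{equation}
The weak inequalities follow from $\tr N_s=0$, convexity of $\lmax$, and $\tr\tilde\Phi=k$. The strict ones follow by testing $M$ on $e_\ell\otimes v_\ell$ and $u\otimes\bar v$. In particular $A$ is positive definite. Finally, for $\alpha>0$ and $\lambda\ge0$, let
\[
\gamma(\alpha,\lambda)=\frac{\alpha}{2(\alpha-\lambda)^2}\ \text{ if }\alpha>\lambda,\qquad \gamma(\alpha,\lambda)=\infty\ \text{ otherwise}.
\]
This function is nonincreasing in $\alpha$ and nondecreasing in $\lambda$.

\section{Analysis}\label{s-3}

\subsection{Simple Interventions}

We begin with the standard equilibrium calculation.

\begin{proposition}\label{pr-1}
The unique equilibrium is $x=M^{-1}a$, and $W(a)=\frac12x^TAx=a^TPa$, where $P=\frac12M^{-1}AM^{-1}$.
\end{proposition}

Let $\Gamma=\lmax(P)$, and let $\Gamma_r$ be the maximum of $y^TPy$ over unit vectors of rank at most $r$. Since $W(\hat a+y)=y^TPy+O(\sqrt C)$ on the budget set, $W^*(C)/C\to\Gamma$ and $W_r(C)/C\to\Gamma_r$ as $C\to\infty$.

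Our two candidate policies are
\[
y^{\rm pool}=u\otimes v,\qquad y^{\rm key}=e_\ell\otimes v_\ell,
\]
where $v$ is a unit top eigenvector of the $n\times n$ matrix $(u\otimes I_n)^TP(u\otimes I_n)$. To state what they achieve, put
\[
L=\max\{\gamma(\phi_1,\bar\rho),\gamma(1,\rho)\},
\]
and for $m\in[0,1]$ define
\[
\alpha(m)=m\phi_1+(1-m)\phi_2,\qquad
h(m)=\frac{L}{\gamma(\alpha(m),\rho)}=\frac{2L\,[\alpha(m)-\rho]_+^2}{\alpha(m)} .
\]
The function $h$ is continuous, nonnegative and nonincreasing, and $h(1)\le1$ by \eqref{eq-range}. It therefore has a unique fixed point $S\in[0,1]$. Our two shares are given by
\begin{equation}\label{eq-S}
S=h(S),\qquad S_*=\min_{0\le m\le S}\frac{h(m)}{h(m)+1-m}.
\end{equation}
The denominator is at least one, because $h(m)\ge m$ on $[0,S]$. Both shares are continuous in $(\phi_1,\phi_2,\bar\rho,\rho)$, and $S/(1+S)\le S_*\le S$.

\begin{theorem}\label{th-1}
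Suppose Assumption \ref{as-1} holds.

(a) The returns to the budget satisfy $L\le\Gamma_1\le\Gamma\le\gamma(\phi_1,\rho)$.

(b) Let $\tilde y$ be whichever of $y^{\rm pool}$ and $y^{\rm key}$ has the larger value of $y^TPy$. For every $\hat a$,
\[
\lim_{C\to\infty}\frac{W(\hat a+\sqrt C\,\tilde y)}{W^*(C)}\ge S .
\]

(c) For every $\hat a$ and every $C>0$, some feasible intervention $y=u\otimes v'+\tau y^{\rm key}$, with $v'\in\R^n$ and $\tau\in\R$, satisfies $W(\hat a+y)\ge S_*W^*(C)$.
\end{theorem}

If $\bar\rho=\rho$, the bounds in (a) coincide and $S=1$, and the proof shows that $u\otimes\bar v$ is asymptotically optimal. Taking $N_s=\delta G$ for all $s$ gives Theorem 1 of Kor and Zhou (2023). The same conclusion holds whenever the $N_s$ share an eigenvector with eigenvalue $\rho$, as do different regular networks of equal degree with a common $\delta>0$.

The fixed point in \eqref{eq-S} has a direct interpretation. Suppose the optimal policy spends a fraction $m$ of a large budget on the bundle of activities $u$. Then $y^{\rm pool}$ captures at least the share $m$. The remaining expenditure goes to bundles that are more costly for the agents. This limits the optimal return to $\gamma(\alpha(m),\rho)$, so a policy with return $L$ captures at least the share $h(m)$. The worst case is where the two bounds meet.

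\subsection{Sharpness}

The trace of $\tilde\Phi$ gives $\phi_2\le1+1/(k-1)$. The values of $\phi_2$ that can occur with arbitrarily many activities therefore satisfy $\phi_2\le1$. On this whole range, neither guarantee can be improved.

\begin{theorem}\label{th-2}
Fix numbers with $0\le\bar\rho\le\rho<1$ and $\bar\rho<\phi_1\le\phi_2\le1$, and define $S$ and $S_*$ by \eqref{eq-S}. Let $r\ge1$ and $\varepsilon>0$. Among the economies that satisfy Assumption \ref{as-1} and whose four eigenvalues lie within $\varepsilon$ of these numbers,

(a) there is one with $\Gamma_r/\Gamma<S+\varepsilon$;

(b) there is one with $W_r(1)/W^*(1)<S_*+\varepsilon$ for some $\hat a$.

Both can be chosen with all $\beta_{st}\le0$ and a common $\delta<0$.
\end{theorem}

For large budgets, then, the best combination of $r$ simple interventions has the same worst case as the better of two fixed policies. There is also an exact threshold. Since $S>0$ if and only if $h(0)>0$, a positive guarantee independent of $k$ and $n$ exists if and only if $\rho<\phi_2$.

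\section{Guarantees Independent of the Networks}\label{s-4}

We now impose the stability condition of Kor and Zhou on each network. It implies Assumption \ref{as-1}.

\begin{assumption}\label{as-2}
$\lmax(\delta_sG^s)<\lmin(\tilde\Phi)$ for every $s$, that is, $\rho<\phi_1$.
\end{assumption}

If $\Phi=0$ then $S=1$. Otherwise $\phi_1<1$, and we define
\[
g=\frac{\phi_2-\phi_1}{1-\phi_1},\qquad \sigma(g)=\left(\frac{2g}{1+\sqrt{1+4g^2}}\right)^2 .
\]
The number $\sigma(g)$ is the root in $[0,1)$ of $\sqrt\sigma=g(1-\sigma)$, and it increases with the relative gap $g$.

\begin{theorem}\label{th-3}
(a) If Assumption \ref{as-2} holds and $\Phi\ne0$, then $S\ge\sigma(g)$ and $S_*\ge\min\{\sigma(g),1/2\}$.

(b) Let $g\in(0,1]$, $r\ge1$ and $\varepsilon>0$. Some economy satisfying Assumption \ref{as-2}, with all activities complements, a common $\delta>0$ and relative gap within $\varepsilon$ of $g$, has $\Gamma_r/\Gamma<\sigma(g)+\varepsilon$. If $g=1$, all $\beta_{st}$ with $s\ne t$ can be taken equal.
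\end{theorem}

Consider the homogeneous interdependence $\Phi=\beta(J_k-I_k)$ of Chen et al.\ (2018). For $\beta<0$ we have $\phi_1=1+(k-1)\beta$ and $\phi_2=1-\beta$, so $g=k/(k-1)>1$. As $\sigma(1)=(3-\sqrt5)/2<1/2$, Theorems \ref{th-1} and \ref{th-3} give the following.

\begin{corollary}\label{co-1}
Suppose the activities are homogeneous complements and Assumption \ref{as-2} holds. Whatever the networks, one simple intervention secures the share $(3-\sqrt5)/2$ of optimal welfare as $C\to\infty$, and a sum of two secures it at every budget. No larger constant is valid for all such economies, for any fixed number of simple interventions.
\end{corollary}

With two interdependent activities, $g=2$ for either sign of $\beta$, so $S\ge(9-\sqrt{17})/8>0.6$ under Assumption \ref{as-2}. With more activities, substitutes behave very differently from complements.

\begin{proposition}\label{pr-2}
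Let $1\le r<k$. In every economy, $\Gamma_r/\Gamma\ge r/k$. If $\Phi=\beta(J_k-I_k)$ with $0<\beta<1$, there are unweighted networks and a common $\delta$ satisfying Assumption \ref{as-2} for which $\Gamma_r/\Gamma$ is arbitrarily close to $r/(k-1)$.
\end{proposition}

On a common network, Kor and Zhou find that a planner facing homogeneous substitutes needs to intervene in only two activities. An intervention in $r$ activities has rank at most $r$, so this conclusion fails for distinct networks.

\section{Extension: The Return to the Budget}\label{s-5}

Part (a) of Theorem \ref{th-1} can be refined when $\Phi$ and all the $\rho_s$ are known. The next result is exact for every $k$ and every $\Phi$.

\begin{theorem}\label{th-4}
Fix $\Phi$ and $\rho_1,\dots,\rho_k>0$ such that $H=\tilde\Phi-\diag(\rho_1,\dots,\rho_k)$ is positive definite. As $n$, the $\delta_s$ and the $G^s$ vary subject to $\lmax(N_s)=\rho_s$,
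\[
\inf\Gamma=\max\{\gamma(\phi_1,0),\gamma(1,\rho)\},\qquad
\sup\Gamma=\sup_Z\frac{\tr(\tilde\Phi Z)}{2\sum_s[(HZ)_{ss}]_+^2/Z_{ss}},
\]
where $Z$ ranges over positive semidefinite $k\times k$ matrices with positive diagonal. If all $\beta_{st}\le0$, the supremum equals $\frac12\lmax(H^{-1}\tilde\Phi H^{-1})$ and is attained by a common network.
\end{theorem}

When activities are complements, a planner who knows each $\rho_s$ and wrongly assumes a common network with positive spillovers therefore never underestimates the return.

\section{Conclusion}\label{s-6}

With distinct networks, simple interventions are no longer optimal, but their worst-case share is determined by four eigenvalues, both for large budgets and over all budgets. Some finer questions remain. The examples behind Theorems \ref{th-2} and \ref{th-3} use many activities, and we have not determined the best shares for a fixed $k$. The examples for Theorem \ref{th-2} also use negative spillovers. If all spillovers are known to be positive, Theorem \ref{th-3} remains sharp, but the four-eigenvalue bound might be improved.

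\appendix
\begin{center}{\Large\bf APPENDIX}\end{center}

\section{Two Lemmas}\label{s-A}

Let $K=2^{-1/2}A^{1/2}M^{-1}$, so that $W(a)=\|Ka\|^2$. Let $E=uu^T\otimes I_n$ be the orthogonal projection on $u\otimes\R^n$.

\begin{lemma}\label{lem-1}
Let $z\in\R^{kn}$ be a unit vector. Write $K^Tz=\sqrt\kappa\,c$ with $\kappa>0$ and $\|c\|=1$, and let $m=\|Ec\|^2$. Then
\[
\kappa\le\gamma(\alpha(m),\rho)\qquad\text{and}\qquad W(y^{\rm pool})\ge m\kappa .
\]
\end{lemma}

\textbf{Proof of Lemma \ref{lem-1}.}
We have $\sqrt{2\kappa}\,Mc=A^{1/2}z$. Taking the inner product with $c$ and using $D\preceq\rho I$,
\[
\sqrt{2\kappa}\,(c^TAc-\rho)\le c^TA^{1/2}z\le\sqrt{c^TAc}.
\]
Hence $\kappa\le\gamma(c^TAc,\rho)$. Since $c^TAc\ge\alpha(m)$, the first claim follows. If $m>0$, then $y=Ec/\sqrt m$ is a unit vector in $u\otimes\R^n$ with $\|Ky\|\ge z^TKy=\sqrt{m\kappa}$. The second claim follows because $y^{\rm pool}$ maximizes $W$ over such vectors. \qed

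The inequality $\kappa\le\gamma(c^TAc,\rho)$ does not use the block structure. Maximizing over $z$, we obtain for any symmetric matrices $A\succeq\phi I$ and $D\preceq\lambda I$ with $0\le\lambda<\phi$ that
\begin{equation}\label{eq-gen}
\tfrac12(A-D)^{-1}A(A-D)^{-1}\preceq\gamma(\phi,\lambda)I.
\end{equation}

The second lemma builds economies that behave like a two-dimensional problem in which interventions of bounded rank reach only the first coordinate.

\begin{lemma}\label{lem-2}
Let $b\in(0,1)$, $\eta\in[0,1)$ and $\nu\in[0,1-b)$. Let $B\neq0$ be a symmetric $2\times2$ matrix whose entries are all nonnegative or all nonpositive, with $\lambda=\lmax(B)\ge\nu$. For $\theta\in[0,1]$ put $A_\theta=\diag(1-b\theta,1-b\eta\theta)$, and suppose $A_1-B$ is positive definite. Define
\begin{align*}
P_\theta&=\tfrac12(A_\theta-B)^{-1}A_\theta(A_\theta-B)^{-1},\\
\Lambda&=\max\Big\{\max_\theta(P_\theta)_{11},\ \gamma(1,\lambda),\ \gamma(1-b,\nu)\Big\}.
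\end{align*}
There is a sequence of economies satisfying Assumption \ref{as-1} with the following properties.

(i) The $\beta_{st}$ with $s\ne t$ are negative, and equal if $\eta=0$. There is a common $\delta$ with the sign of $B$.

(ii) $(\phi_1,\phi_2,\bar\rho,\rho)\to(1-b,\ 1-b\eta,\ \max\{B_{11},\nu\},\ \lambda)$.

(iii) For each $p\in\R^2$ there are vectors $\hat a$, equal to zero if $p=0$, such that for every fixed $r$,
\begin{align*}
\liminf W^*(1)&\ge\max_{x\in\R^2,\ \|x\|\le1}(p+x)^TP_1(p+x),\\
\limsup W_r(1)&\le\max_{|\xi|\le1}\big\{(p+\xi e_1)^TP_1(p+\xi e_1)+\Lambda(1-\xi^2)\big\}.
\end{align*}
In particular, $\liminf\Gamma\ge\lmax(P_1)$ and $\limsup\Gamma_r\le\Lambda$.
\end{lemma}

\textbf{Proof of Lemma \ref{lem-2}.}
\emph{Step 1: the economies.} Let $q\ge2$ be an integer tending to infinity. The activities are the words $s\in\{1,\dots,q\}^q$, so $k=q^q$. Let
\[
T=\big(\eta I_q+(1-\eta)J_q/q\big)^{\otimes q}.
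\]
This is a symmetric stochastic matrix with positive entries. Row $s$ is the law of the random word $t$ obtained by keeping each letter of $s$ with probability $\eta$ and otherwise redrawing it uniformly, independently across letters. The eigenvalues of $T$ lie in $[0,1]$. The eigenvalue $1$ is simple, with the constant unit vector as eigenvector, and the next eigenvalue is $\eta$. Every diagonal entry equals $\tau_q=(\eta+(1-\eta)/q)^q$, which tends to zero. Set
\[
\tilde\Phi=(1+b\tau_q)I_k-bT .
\]
Then $u$ is the constant unit vector, and $\phi_1,\phi_2$ have the stated limits.

The agents consist of a core of size $q$, a $q\times q$ grid, and one extra pair. Let $w$ be $q^{-1/2}$ times the indicator of the core. Let $\chi_s$ be $q^{-1/2}$ times the indicator of the grid points $(j,s_j)$, $1\le j\le q$. Let $N^{\rm pair}$ link the extra pair with weight $\pm\nu$, using the sign of $B$. Put
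\[
N_s'=[\,w\ \ \chi_s\,]\,B\,[\,w\ \ \chi_s\,]^T+N^{\rm pair},
\]
and obtain $N_s$ by setting the diagonal of $N_s'$ to zero. All entries have the sign of $B$, so (i) holds with $\delta=\pm1$. Also $\|N_s-N_s'\|\le\|B\|/q$, so $\rho\to\lambda$.

\emph{Step 2: a moment bound.} Fix $s$ and a unit vector $v\in\R^n$, and draw $t$ from row $s$ of $T$. Then $v^T\chi_t=q^{-1/2}\sum_jv_{j,t_j}$ is a sum of independent terms, with variance at most $q^{-1}\sum_{j,i}v_{j,i}^2\le1/q$. The mean of $v^T(\chi_t-\eta\chi_s)$ is $(1-\eta)q^{-3/2}\sum_{j,i}v_{j,i}$, whose square is at most $1/q$. With $\epsilon_q=\sqrt{2/q}$, we obtain
\begin{equation}\label{eq-mom}
\sum_tT_{st}\big(v^T(\chi_t-\eta\chi_s)\big)^2\le\epsilon_q^2 .
\end{equation}
The same calculation with $\eta=0$ gives $k^{-1}\sum_t(v^T\chi_t)^2\le\epsilon_q^2$. The averages of $\chi_t$ and of $\chi_t\chi_t^T$ thus tend to zero in norm. Hence $\sum_su_s^2N_s=B_{11}ww^T+N^{\rm pair}+o(1)$, which completes (ii).

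Define isometries $Y,X:\R^k\to\R^{kn}$ by $(Yf)^s=f_sw$ and $(Xf)^s=f_s\chi_s$. Their ranges are orthogonal, and $(T\otimes I_n)Y=YT$. Block $s$ of $((T\otimes I_n)X-\eta XT)f$ is $\sum_tT_{st}f_t(\chi_t-\eta\chi_s)$. By \eqref{eq-mom} and the Cauchy--Schwarz inequality, its squared norm is at most $\epsilon_q^2\sum_tT_{st}f_t^2$. Summing over $s$ gives
\begin{equation}\label{eq-int}
\|(T\otimes I_n)X-\eta XT\|\le\epsilon_q .
\end{equation}

\emph{Step 3: block diagonalization.} Let $V=[\,Y\ \ X\,]$ and $Q=I-VV^T$, and put
\[
A'=(I_k-bT)\otimes I_n,\qquad \mathcal A=\diag(I_k-bT,\ I_k-b\eta T),\qquad A''=V\mathcal AV^T+QA'Q .
\]
By \eqref{eq-int}, $\|A'V-V\mathcal A\|\le\epsilon_q$. Hence $\|V^TA'V-\mathcal A\|\le\epsilon_q$ and $\|QA'V\|\le\epsilon_q$, so $\|A'-A''\|\le3\epsilon_q$. Also let
\[
D'=\diag(N_s')=V(B\otimes I_k)V^T+I_k\otimes N^{\rm pair}.
\]
Then $\|A-A''\|\to0$ and $\|D-D'\|\to0$.

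Take an orthonormal eigenbasis of $T$. For a basis vector $f$ with eigenvalue $\theta$, the plane spanned by $Yf$ and $Xf$ is invariant under $A''$ and $D'$, which act on it as $A_\theta$ and $B$. These planes and the range of $Q$ decompose $\R^{kn}$ orthogonally. On the range of $Q$ we have $A''\succeq(1-b)I$ and $D'\preceq\nu I$. Since $A_\theta\succeq A_1$,
\[
\lmin(A''-D')\ge\min\{\lmin(A_1-B),\ 1-b-\nu\}>0 .
\]
This bound does not depend on $q$, and $\|A''\|\le1$. Assumption \ref{as-1} therefore holds for large $q$, and $\|P-P''\|\to0$, where $P''=\frac12(A''-D')^{-1}A''(A''-D')^{-1}$. The matrix $P''$ acts as $P_\theta$ on each plane. By \eqref{eq-gen}, it is at most $\gamma(1-b,\nu)I$ on the range of $Q$.

Set $\hat a=p_1Yu+p_2Xu$. This vector lies in the only plane with $\theta=1$. Intervening within that plane proves the first bound in (iii).

\emph{Step 4: interventions of bounded rank.} For a unit vector $v\in\R^n$, let $\Delta_v=(I_k\otimes v^T)X$, the diagonal matrix with entries $v^T\chi_s$. Multiplying \eqref{eq-int} on the left by $I_k\otimes v^T$ gives $\|T\Delta_v-\eta\Delta_vT\|\le\epsilon_q$. The matrices $T\Delta_v$ and $\Delta_vT$ are transposes and so have the same norm. Consequently
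\[
\|T\Delta_v\|\le\epsilon_q/(1-\eta).
\]
Let $y$ have rank at most $r$ and $\|y\|\le1$. Its singular value decomposition is $y=\sum_{j\le r}d_jf_j\otimes v_j$, with unit vectors $f_j,v_j$ and $\sum_j|d_j|\le\sqrt r$. Since $X^T(f_j\otimes v_j)=\Delta_{v_j}f_j$, we get $\|TX^Ty\|\le\sqrt r\,\epsilon_q/(1-\eta)$.

Fix $\theta_0\in(0,1)$, and obtain $y'$ from $y$ by deleting the second coordinate in every plane with $\theta>\theta_0$. Then $\|y'\|\le1$ and
\[
\|y-y'\|\le\|TX^Ty\|/\theta_0\to0
\]
uniformly in $y$. Thus $W(\hat a+y)=(\hat a+y')^TP''(\hat a+y')+o(1)$. In the plane $\theta=1$, the vector $\hat a+y'$ has coordinates $p+\xi e_1$ for some $|\xi|\le1$. Its remaining components have total squared norm at most $1-\xi^2$. They contribute at most $1-\xi^2$ times
\[
\max\Big\{\max_\theta(P_\theta)_{11},\ \max_{\theta\le\theta_0}\lmax(P_\theta),\ \gamma(1-b,\nu)\Big\}.
\]
Let $q\to\infty$ and then $\theta_0\to0$. As $\lmax(P_0)=\gamma(1,\lambda)$, the second bound in (iii) follows. The last claim is the case $p=0$. \qed

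\section{Proofs}\label{s-B}

We use two standard facts. The first follows from block inversion, and the second is a form of the theorem of Eckart and Young (1936).

\begin{fact}\label{f-1}
Let $\Pi$ be an orthogonal projection. Let $F$ range over a compact set of symmetric matrices whose compressions to the range of $\Pi$ are positive definite. Then $F+R(I-\Pi)$ is positive definite for all large $R$. As $R\to\infty$, its inverse converges uniformly to the inverse of the compression, extended by zero.
\end{fact}

\begin{fact}\label{f-2}
Regard $z\in\R^{kn}$ as a $k\times n$ matrix. The maximum of $(z^Ty)^2$ over unit vectors $y$ of rank at most $r$ is the sum of the $r$ largest squared singular values of $z$.
\end{fact}

\textbf{Proof of Proposition \ref{pr-1}.}
Since $\tilde\Phi$ is positive definite, each payoff is strictly concave in the agent's own action. The first order conditions are $Ax=a+Dx$. Substituting them into $U_i$ gives $U_i=\frac12x_i^T\tilde\Phi x_i$. \qed

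\textbf{Proof of Theorem \ref{th-1}.}
(a) The upper bound is \eqref{eq-gen} if $\rho<\phi_1$, and is trivial otherwise. For the lower bound, let $y$ be a unit vector and $x=M^{-1}y$. The Cauchy--Schwarz inequality gives
\[
y^Tx\ge\frac1{y^TMy},\qquad 2W(y)=x^TAx\ge\frac{(y^TAx)^2}{y^TAy}.
\]
For $y=u\otimes\bar v$ we have $Ay=\phi_1y$ and $y^TMy=\phi_1-\bar\rho$. Hence $W(y^{\rm pool})\ge W(y)\ge\gamma(\phi_1,\bar\rho)$. For $y=y^{\rm key}$ we have $Dy=\rho y$ and $y^TAy=1$, so
\[
y^TAx=y^T(M+D)x=1+\rho\,y^Tx\ge\frac1{1-\rho}.
\]
Hence $W(y^{\rm key})\ge\gamma(1,\rho)$, and $\Gamma_1\ge W(\tilde y)\ge L$.

(b) The limit equals $W(\tilde y)/\Gamma$. Apply Lemma \ref{lem-1} to a unit vector $z$ maximizing $\|K^Tz\|$, so that $\kappa=\Gamma$. Together with $W(\tilde y)\ge L$, it gives $W(\tilde y)/\Gamma\ge\max\{m,h(m)\}$. This is at least $S$, because $h$ is nonincreasing and $h(S)=S$.

(c) Let $\mathcal L$ be the span of $u\otimes\R^n$ and $y^{\rm key}$, and let $W^\circ$ be the planner's value when restricted to $\mathcal L$. Let $\mu$ be the maximum of $y^TPy$ over unit vectors in $\mathcal L$, attained at $y_0$. Write an unrestricted optimal intervention as $y_1+y_2$, with $y_1\in\mathcal L$ and $y_2\perp\mathcal L$.

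The function $\xi\mapsto W(\hat a+y_1+\xi y_0)-\mu\|y_1+\xi y_0\|^2$ is affine. Move $\xi$ from zero, in a direction in which this function does not decrease, until $\|y_1+\xi y_0\|^2=C$. This shows that
\[
W(\hat a+y_1)\le W^\circ-\mu(C-\|y_1\|^2)\le W^\circ-\mu\|y_2\|^2 .
\]
Now apply Lemma \ref{lem-1} to $z=K(\hat a+y_1+y_2)/\sqrt{W^*(C)}$. Since $Ey_2=0$, we have $c^Ty_2\le\sqrt{1-m}\,\|y_2\|$. Therefore
\begin{align*}
\sqrt{W^*(C)}&=z^TK(\hat a+y_1)+\sqrt\kappa\,c^Ty_2\\
&\le\sqrt{W^\circ-\mu\|y_2\|^2}+\sqrt{(1-m)\kappa}\,\|y_2\|
\le\sqrt{W^\circ}\sqrt{1+(1-m)\kappa/\mu},
\end{align*}
where the last step is the Cauchy--Schwarz inequality. Equivalently,
\[
\frac{W^\circ}{W^*(C)}\ge\frac{\mu/\kappa}{\mu/\kappa+1-m}.
\]
As $\mu\ge W(\tilde y)$, Lemma \ref{lem-1} and part (a) give $\mu/\kappa\ge\max\{m,h(m)\}$. If $m\le S$, the right side is at least $h(m)/(h(m)+1-m)\ge S_*$. If $m>S$, it is at least $m\ge S_*$. \qed

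\textbf{Proof of Theorem \ref{th-2}.}
By continuity of $S$ and $S_*$, we may lower $\phi_1$ and raise $\rho$ slightly, and so assume $\phi_1<\phi_2$ and $\bar\rho<\rho$.

Suppose first that $\rho<\phi_2$. Then $h(0)>0$ and $h(1)<1$, so $0<S<1$. Fix $m\in(0,S]$ and write $h=h(m)$ and $d=h-m\ge0$. Since $h>0$, we have $\alpha(m)>\rho$. We apply Lemma \ref{lem-2} with
\[
b=1-\phi_1,\qquad \eta=\frac{1-\phi_2}{1-\phi_1},\qquad \nu=\bar\rho,\qquad B=\rho I_2-R(I_2-\psi\psi^T),
\]
where $\psi=(\sqrt m,-\sqrt{1-m})^T$. Here $\lmax(B)=\rho$, and all entries of $B$ are negative for large $R$. Also $\psi^TA_\theta\psi\ge\psi^TA_1\psi=\alpha(m)>\rho$. By Fact \ref{f-1} with $F=A_\theta-\rho I_2$, the lemma applies for large $R$, and its economies have the required limiting eigenvalues.

As $R\to\infty$, Fact \ref{f-1} gives $P_\theta\to\gamma(\psi^TA_\theta\psi,\rho)\psi\psi^T$ uniformly in $\theta$. In particular,
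\[
P_1\to(L/h)\psi\psi^T,\qquad \Lambda\to\max\{mL/h,L\}=L .
\]
Take $p=d\psi$. The lower bound on $W^*(1)$ in the lemma tends to $(L/h)(1+d)^2$. The upper bound on $W_r(1)$ tends to
\[
\frac Lh\max_{|\xi|\le1}\big\{(d+\sqrt m\,\xi)^2+h(1-\xi^2)\big\}
=\frac Lh\max_{|\xi|\le1}\big\{h(1+d)-d(\xi-\sqrt m)^2\big\}=L(1+d).
\]
Choose $R$ large, and then an economy far along the sequence. The ratio $W_r(1)/W^*(1)$ is then at most $h/(h+1-m)$ plus an arbitrarily small error. For $m=S$ we have $\hat a=0$ and this bound equals $S$, which proves (a). Its infimum over $m\in(0,S]$ is $S_*$, which proves (b).

Now suppose $\rho\ge\phi_2$, so that $S=S_*=0$. Apply (a) with $\phi_2$ replaced by a number slightly above $\rho$. By continuity of $S$, this yields an economy in which $\Gamma_r/\Gamma<\varepsilon$ and the two smallest eigenvalues of $\tilde\Phi$ lie on either side of the prescribed $\phi_2$. Add two activities with empty networks that interact only with each other, with coefficient $-(1-\phi_2)$. The second eigenvalue becomes $\phi_2$, and the other three of the four eigenvalues are unchanged. The matrix $P$ gains a diagonal block of norm $\gamma(\phi_2,0)$, which is at most $\Gamma_1$ by Theorem \ref{th-1}(a). So $\Gamma_r$ and $\Gamma$ are unchanged. This proves (a), and also (b) with $\hat a=0$. \qed

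\textbf{Proof of Theorem \ref{th-3}.}
Write $\sigma=\sigma(g)$.

(a) We have $h(m)\ge\gamma(1,\rho)/\gamma(\alpha(m),\rho)$. This is at least one if $\alpha(m)\ge1$. If $\alpha(m)<1$, then $\rho<\phi_1$ gives
\[
h(m)\ge\left(\frac{\alpha(m)-\rho}{1-\rho}\right)^2\ge\left(\frac{\alpha(m)-\phi_1}{1-\phi_1}\right)^2=g^2(1-m)^2 .
\]
Thus $h(m)\ge\min\{1,g^2(1-m)^2\}$ for all $m$. In particular $h(\sigma)\ge\sigma$, so $S\ge\sigma$.

For $m\in[\sigma,S]$, the ratio in \eqref{eq-S} is at least $m\ge\sigma$, because $h(m)\ge m$. For $m<\sigma$,
\[
\frac{h(m)}{1-m}\ge\min\{1,g^2(1-\sigma)\}=\min\Big\{1,\frac\sigma{1-\sigma}\Big\},
\]
so the ratio is at least $\min\{1/2,\sigma\}$.

(b) Let $\psi=(\sqrt\sigma,\sqrt{1-\sigma})^T$. For small $b>0$, take $\eta=1-g$, $\nu=0$, $\lambda=1-b-b^2$ and $B=\lambda\psi\psi^T$. Then
\[
\frac{A_\theta-B}{b}=(1+b)I_2-\theta\diag(1,\eta)+\frac\lambda b(I_2-\psi\psi^T).
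\]
Put $c_\theta=1-\theta(\sigma+\eta(1-\sigma))$, so that $c_\theta\ge c_1=g(1-\sigma)=\sqrt\sigma>0$. By Fact \ref{f-1}, Lemma \ref{lem-2} applies for small $b$, and $2b^2P_\theta\to\psi\psi^T/c_\theta^2$ uniformly as $b\to0$. Hence
\[
2b^2\lmax(P_1)\to1/\sigma,\qquad 2b^2\max_\theta(P_\theta)_{11}\to1 .
\]
Also $2b^2\gamma(1,\lambda)\to1$ and $2b^2\gamma(1-b,0)\to0$. So $\Lambda/\lmax(P_1)\to\sigma$. Fix $b$ small and go far along the sequence in the lemma. Assumption \ref{as-2} then holds because $\lambda<1-b$, and the relative gap tends to $1-\eta=g$. If $g=1$ then $\eta=0$, and the interdependence is homogeneous. \qed

\textbf{Proof of Proposition \ref{pr-2}.}
Let $z$ be a unit top eigenvector of $P$. Then $y^TPy\ge\Gamma(z^Ty)^2$, and $z$ has at most $k$ nonzero singular values. Fact \ref{f-2} gives $\Gamma_r\ge(r/k)\Gamma$.

For the example, let the agents be the ordered pairs $(s,t)$ of distinct activities. Let $G^s$ be the complete bipartite graph between $\{(s,t):t\ne s\}$ and $\{(t,s):t\ne s\}$. Take $\delta=-\rho/(k-1)$ with $0<\rho<\phi_1=1-\beta$. The top eigenvalue of $N_s$ is $\rho$ and is simple. Its unit eigenvector $v_s$ equals $(2k-2)^{-1/2}$ on the first set and $-(2k-2)^{-1/2}$ on the second. The Gram matrix of $v_1,\dots,v_k$ is $\frac k{k-1}(I_k-J_k/k)$, so the only linear relation among them, up to scale, is $\sum_sv_s=0$.

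At $\rho=1-\beta$ we have $M=\beta J_k\otimes I_n+\diag(\rho I_n-N_s)$. Both terms are positive semidefinite, and their common kernel is spanned by the unit vector $z$ with blocks $v_s/\sqrt k$. As $\rho\uparrow1-\beta$, it follows that $\lmin(M)M^{-1}\to zz^T$, and hence $P/\Gamma\to zz^T$. The vector $z$ has $k-1$ squared singular values equal to $1/(k-1)$, and Fact \ref{f-2} completes the proof. \qed

\textbf{Proof of Theorem \ref{th-4}.}
Assumption \ref{as-1} holds throughout, since $M\succeq H\otimes I_n$.

\emph{Bounds.} Theorem \ref{th-1}(a) gives the lower bound on $\Gamma$. For the upper bound, it suffices to bound $W(a)/\|a\|^2$ on the dense set of $a$ for which every block of $x=M^{-1}a$ is nonzero. Let $Z_{st}=(x^s)^Tx^t$. Then $2W(a)=\tr(\tilde\Phi Z)$, and
\begin{equation}\label{eq-Z}
\|a^s\|\sqrt{Z_{ss}}\ge(a^s)^Tx^s=(\tilde\Phi Z)_{ss}-(x^s)^TN_sx^s\ge(HZ)_{ss}.
\end{equation}
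Hence $\|a\|^2\ge\sum_s[(HZ)_{ss}]_+^2/Z_{ss}$. This sum is positive because $\tr(HZ)>0$, and the upper bound follows.

\emph{From symmetric matrices to networks.} Let $N_s^0$ be any symmetric $k\times k$ matrices with $\lmax(N_s^0)=\rho_s$, and let $\Gamma^0$ be the value of $\lmax(P)$ computed from them. For even $q$, let $z\in\R^q$ have entries $\pm q^{-1/2}$ summing to zero. Let $c$ exceed every entry of every $N_s^0$ in absolute value. The matrices
\[
N_s^0\otimes zz^T-(c/q)J_{kq}
\]
have negative entries of order $1/q$. In a common orthonormal basis, they are the direct sums of $N_s^0$, the scalar $-ck$ and a zero matrix. Set their diagonals to zero, and rescale each to restore the top eigenvalue $\rho_s$. These changes vanish in norm as $q\to\infty$, and they produce admissible networks with $\delta_s<0$. The zero block has return $\gamma(\phi_1,0)$, and by \eqref{eq-gen} the scalar block has no more. So $\Gamma\to\max\{\Gamma^0,\gamma(\phi_1,0)\}$.

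\emph{The infimum.} Take $N_s^0=\rho_sI_k-R(I_k-e_se_s^T)$. On the span of the vectors $e_s\otimes e_s$, the compressions of $A$ and $H\otimes I_k$ are the identity and $\diag(1-\rho_s)$. By Fact \ref{f-1}, $\Gamma^0\to\gamma(1,\rho)$ as $R\to\infty$.

\emph{The supremum.} Given $Z$, choose $x^1,\dots,x^k\in\R^k$ with Gram matrix $Z$. For $\varepsilon>0$ put
\[
a^s=\Big(\frac{[(HZ)_{ss}]_+}{Z_{ss}}+\varepsilon\Big)x^s,\qquad d^s=a^s-\sum_tH_{st}x^t,\qquad N_s^0=\rho_sI_k-\frac{d^s(d^s)^T}{(d^s)^Tx^s}.
\]
Here $(d^s)^Tx^s\ge\varepsilon Z_{ss}>0$. Since $k\ge2$, we have $\lmax(N_s^0)=\rho_s$. By construction $Mx=a$, so $\Gamma^0\ge\tr(\tilde\Phi Z)/(2\|a\|^2)$. Letting $\varepsilon\to0$ gives the stated ratio.

\emph{Complements.} Suppose all $\beta_{st}\le0$. Then $H$ is positive definite with nonpositive off-diagonal entries, so $H^{-1}$ is entrywise nonnegative. Let $\xi_s=\|x^s\|$, $\zeta_s=\|a^s\|$ and $\Omega=\diag(\rho_s)$. As $(HZ)_{ss}\ge\xi_s(H\xi)_s$, inequality \eqref{eq-Z} gives $H\xi\le\zeta$, and hence $\xi\le H^{-1}\zeta$. Therefore
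\[
2W(a)=a^Tx+x^TDx\le\zeta^T\xi+\xi^T\Omega\xi\le\zeta^TH^{-1}(H+\Omega)H^{-1}\zeta .
\]
Since $H+\Omega=\tilde\Phi$ and $\|\zeta\|=\|a\|$, we get $\Gamma\le\frac12\lmax(H^{-1}\tilde\Phi H^{-1})$. If $N_s=\rho_sG$ with $\lmax(G)=1$ and top eigenvector $v$, then $P$ acts on $\R^k\otimes v$ as $\frac12H^{-1}\tilde\Phi H^{-1}$, so equality holds. \qed

\section*{References}
\small

Ballester, C., A. Calv\'o-Armengol, and Y. Zenou (2006). Who's who in networks. Wanted: The key player. \emph{Econometrica} 74, 1403--1417.

Barak, B., P. Gopalan, J. H{\aa}stad, R. Meka, P. Raghavendra, and D. Steurer (2011). Making the long code shorter, with applications to the Unique Games Conjecture. arXiv:1111.0405.

Chen, Y.-J., Y. Zenou, and J. Zhou (2018). Multiple activities in networks. \emph{American Economic Journal: Microeconomics} 10(3), 34--85.

Ebrahimi, R. and P. Naghizadeh (2024). United we fall: On the Nash equilibria of multiplex and multilayer network games. arXiv:2402.06108.

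Eckart, C. and G. Young (1936). The approximation of one matrix by another of lower rank. \emph{Psychometrika} 1, 211--218.

Galeotti, A., B. Golub, and S. Goyal (2020). Targeting interventions in networks. \emph{Econometrica} 88, 2445--2471.

Kor, R. and J. Zhou (2023). Multi-activity influence and intervention. \emph{Games and Economic Behavior} 137, 91--115. arXiv:2106.09410.

Meinsma, G., T. Iwasaki, and M. Fu (2000). When is $(D,G)$-scaling both necessary and sufficient. \emph{IEEE Transactions on Automatic Control} 45, 1755--1759.

Mor\'e, J. J. and D. C. Sorensen (1983). Computing a trust region step. \emph{SIAM Journal on Scientific and Statistical Computing} 4, 553--572.

Neuman, E. and S. Tuschmann (2025). Stochastic graphon games with interventions. arXiv:2507.00561.

Parasnis, R. and S. Amin (2024). Optimal interventions in coupled-activity network games: Application to sustainable forestry. arXiv:2404.13662.

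Zenou, Y. and J. Zhou (2026). Games on multiplex networks. \emph{American Economic Review} 116, 1415--1458.

Zhang, C., R. Parasnis, and S. Amin (2026). Network intervention by polling strategic agents. arXiv:2610.08347.

\end{document}
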